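\documentclass{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title[Composition factors in completely reducible groups]
{A short proof of a bound for composition factors in completely reducible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'oti and Skresanov bounded the product of the $p$-parts of the orders of those
composition factors of a finite completely reducible linear group in characteristic $p$
which are not of Lie type in characteristic $p$. We give a short proof of their theorem.
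It treats abelian and nonabelian composition factors together, and the only arithmetic
it needs is Legendre's formula and Bernoulli's inequality.
\end{abstract}
\maketitle

\section{Introduction}

A linear group is completely reducible if its natural module is a direct sum of irreducible
submodules. For finite groups this condition places strong restrictions on the composition
factors. Let $q$ be a power of a prime $p$, and let $H \leq \GL_n(q)$ be completely reducible
with $r$ irreducible summands. Glasby, Praeger, Rosa, Verret~\cite{GPRV} bounded the
composition length of $H$, and Guralnick, Mar\'oti, Pyber~\cite{GMP} bounded the product of
the orders of its abelian composition factors. Both bounds grow with $q$. In contrast,
Giudici, Glasby, Li, Verret~\cite{GGLV} showed that at most $(\epsilon_q n - r)/(p-1)$
composition factors of $H$ have order $p$, for an explicit $\epsilon_q$ between $1$ and $3/2$.

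Mar\'oti and Skresanov~\cite{MSk} brought the nonabelian factors into this estimate. Write
$v_p(x)$ for the exponent of $p$ in a positive integer $x$. For a finite group $G$, let
$c_p(G)$ be the sum of the numbers $v_p(|S|)$, where $S$ runs, with multiplicity, over the
composition factors of $G$ that are not isomorphic to simple groups of Lie type in
characteristic $p$. The aim of this paper is a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem~1.1]{MSk}}]\label{main}
For some universal constant $C$, the inequality
\[ c_p(H) \leq C \cdot \frac{n-r}{p-1} \]
holds for every prime $p$, every power $q$ of $p$, and every completely reducible subgroup
$H$ of $\GL_n(q)$ whose natural module has $r$ irreducible summands.
\end{theorem}

The proof in~\cite{MSk} has three parts. Simple groups are handled by Artin's
estimates~\cite{Artin}, a separate bound for $p$ in terms of $n$, and a case division
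according to the size of $p$. A minimal counterexample is reduced to a quasisimple group by
analysing all its minimal noncentral normal subgroups at once. Finally, the factors of order
$p$ are counted by the theorem of~\cite{GGLV}, whose proof runs through Aschbacher's classes.

We use no result of~\cite{Artin}, \cite{GGLV} or~\cite{MSk}. There are three simplifications.
First, the function $(p-1)v_p(x)$ turns products into sums and is less than $x$. Applied to an
order formula factor by factor, it gives the required bound for all $p$ at once. Second,
field automorphisms in characteristic $p$ are controlled by their action on the eigenspaces of
one semisimple element. Third, we do not reduce to quasisimple groups. We descend to a normal
subgroup with more irreducible summands, and show that $(p-1)c_p$ drops by at most $C$ for
each summand gained. As in~\cite{MSk}, we rely on the classification of finite simple groups
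and on the Landazuri--Seitz bounds~\cite{LS}. We do not optimize $C$, so the sharp constants
of~\cite{GGLV} are not recovered.

Several ingredients come from earlier work. The inequality $(p-1)v_p(x) \leq x-1$ is used
in~\cite{GGLV}, for instance for outer automorphisms, and the factorizations of the order
formulae are used in~\cite{MSk} to bound $p$. The Clifford theory in Section~\ref{normal} is
standard. Versions of Step~1 there, and of the count at the end of Step~3, occur
in~\cite{GGLV, MSk}, and Robinson~\cite[Section~4]{Robinson} works with a single minimal
normal subgroup modulo the center, and its centralizer, for complex linear groups.

We also recall the application given in~\cite{MSk}. The nondiagonal orbital graphs of a
permutation group $G$ on a set $X$ are the graphs on $X$ whose arcs form a single $G$-orbit of
ordered pairs of distinct points.

\begin{corollary}[{\cite[Corollary~1.2]{MSk}}]\label{cor}
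Let $H$ be a point stabilizer in an affine primitive permutation group of degree $p^n$, with
$p$ prime. If $c_p(H) \geq 1$, then all nondiagonal orbital graphs of this group have diameter
less than $Cn^2/c_p(H)$, where $C$ is the constant of Theorem~\ref{main}.
\end{corollary}

\section{Bounds for almost simple groups}

In this section we prove the bound for projective representations of almost simple groups
(Proposition~\ref{almost}). From now on $k$ is an algebraic closure of $\mathbb{F}_p$, and all
constants, including those implied by the $O$-notation, are independent of $p$. For a positive
integer $x$ and a finite group $G$ put
\[ \lambda(x) = (p-1)v_p(x), \qquad w(G) = (p-1)c_p(G). \]
Then $\lambda(xy) = \lambda(x) + \lambda(y)$ and $w(G) \leq \lambda(|G|)$. By the
Jordan--H\"older theorem, $w(G) = w(K) + w(G/K)$ whenever $K$ is normal in $G$.

\begin{lemma}\label{arith}
For integers $x, m \geq 1$ and $q \geq 2$ we have
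\[ \lambda(x) \leq x-1, \qquad \lambda(x!) \leq x-1, \qquad
   \lambda\Big(\prod_{i=1}^m (q^{2i}-1)\Big) \leq 4(q^m-1). \]
\end{lemma}
\begin{proof}
If $v = v_p(x)$, then $x \geq p^v \geq 1 + v(p-1)$, which is the first inequality. The second
follows from Legendre's formula. By the first,
$\lambda(q^{2i}-1) = \lambda(q^i-1) + \lambda(q^i+1) \leq 2(q^i-1)$. Sum over $i$, noting that
each of these bounds is at most half of the next.
\end{proof}

Let $S$ be a simple group of Lie type over the field of order $q = \ell^f$, with $\ell$ prime,
in the notation of~\cite{KL}. (In this section $q$ need not be a power of $p$.) Let $m$ be the
rank of the ambient algebraic group, except that we put $m = 1$ for the Suzuki groups. We count
the Tits group as sporadic. Besides the order formulae \cite[Tables~5.1.A and~5.1.B]{KL}, we
need two standard facts.

\begin{enumerate}[\normalfont(A)]
\item (See \cite[Theorems~2.4.7, 2.5.1 and~2.5.12]{GLS}.) Let $D \leq \Aut(S)$ be the abelian
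$\ell'$-group of diagonal automorphisms, including the inner ones, and let $\varphi$ be the
field automorphism induced by the $\ell$-th power map. Then $x^\varphi = x^\ell$ for all
$x \in D$, and
\[ |SD : S| \leq m+1, \qquad |\varphi| \leq 3f, \qquad
   |\Aut(S) : SD\langle \varphi \rangle| \leq 6. \]
The Cartan subgroup $D \cap S$ contains an element $h$ of order at least $(q-1)/2$, namely a
standard generator $h_\alpha(\zeta)$ with $\langle \zeta \rangle = \mathbb{F}_q^\times$.

\item (See~\cite{LS} and \cite[Table~5.3.A]{KL}.) If $S$ has a nontrivial irreducible
projective representation of degree $n$ in characteristic other than $\ell$, then
$q^m = O(n)$. Indeed, the tabulated lower bounds for $n$ have order of magnitude $q^m$ for the
types $A_m$, ${}^2A_m$, $C_m$ ($q$ odd) and ${}^2G_2$, and are larger for the other types. The
finitely many exceptions to the table affect only the constant.
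\end{enumerate}

\begin{proposition}\label{almost}
There is a universal constant $C \geq 4$ such that $w(G) \leq C(n-1)$ for every finite almost
simple group $G \leq \PGL_n(k)$ with irreducible socle.
\end{proposition}
\begin{proof}
Let $S$ be the socle. As $n \geq 2$, it is enough to show that $w(G) = O(n)$. Since
$w(G) < |\Aut(S)|$ by Lemma~\ref{arith}, we may ignore finitely many groups $S$, in particular
the sporadic ones. If $S = \Alt(d)$ with $d \geq 9$, then $n \geq d-2$ by
\cite[Proposition~5.3.7]{KL}, and so $w(G) \leq \lambda(d!) \leq n+1$. Thus we may take $S$ to
be of Lie type, with the notation above.

\smallskip
\noindent\textbf{Case 1: $\ell \neq p$.}
We have $w(G) \leq \lambda(|S|) + \lambda(|\Out(S)|)$, and the second term is less than
$|\Out(S)| \leq 18(m+1)f \leq 36q^m$ by~(A). In view of~(B), it remains to prove that
$\lambda(|S|) = O(q^m)$. Only the $\ell'$-part of $|S|$ matters here.

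If $S$ is classical, this $\ell'$-part divides $y\prod_{i=1}^m (q^{2i}-1)$. Here $y = 1$ for
symplectic and orthogonal groups, while
$y = (q^{m+1} - \epsilon^{m+1})/(q-\epsilon) < 2q^m$ for linear groups ($\epsilon = 1$) and
unitary groups ($\epsilon = -1$). So $\lambda(|S|) \leq 6q^m$ by Lemma~\ref{arith}.

If $S$ is exceptional, the $\ell'$-part divides a product of at most $128$ positive integers,
each at most $2^8q^m$, and Lemma~\ref{arith} applies again. For a Suzuki group these integers
are $q-1$ and $q \pm \sqrt{2q} + 1$. For the other groups they are the cyclotomic factors of
the order formula, which have degree at most $m \leq 8$ and hence value at most $(q+1)^m$.

\smallskip
\noindent\textbf{Case 2: $\ell = p$.}
Put $B = G \cap D\langle \varphi \rangle$. Then $SB = G \cap SD\langle \varphi \rangle$ has
index at most $6$ in $G$. As $w(S) = 0$, we get
\[ w(G) \leq \lambda(|G:S|) \leq 5 + \lambda(|B|). \]

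Let $h$ be as in~(A). It has order prime to $p$, so a lift $\tilde h \in \GL_n(k)$ is
diagonalizable. The lifts of all generators of $\langle h \rangle$ have the same eigenspaces,
and $B$ normalizes $\langle h \rangle$. Thus $B$ permutes the eigenspaces of $\tilde h$, of
which there are at most $n$, and the kernel of this action centralizes $h$. Hence
$\lambda(|B : C_B(h)|) \leq \lambda(n!) \leq n-1$.

If $\varphi^j$ fixes $h$ for some $j \geq 1$, then $p^j - 1 \geq |h| \geq (q-1)/2$. This gives
$p^j > q/2$, so $j \geq f$. It follows that $|C_{\langle \varphi \rangle}(h)| \leq 3$. Since
$C_B(h) \leq D\,C_{\langle \varphi \rangle}(h)$ and $D$ is a $p'$-group,
$\lambda(|C_B(h)|) \leq 2$. Altogether $w(G) \leq n+6$.
\end{proof}

\section{Normal subgroups of irreducible groups}\label{normal}

Let $C$ be the constant of Proposition~\ref{almost}. The next result is the inductive step in
the proof of Theorem~\ref{main}.

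\begin{proposition}\label{split}
Let $H$ be a finite group and let $V$ be an irreducible $kH$-module of dimension at least $2$.
Then there are a normal subgroup $K$ of $H$ and an integer $s \geq 2$ such that $V$ is a direct
sum of $s$ nonzero $K$-submodules and
\[ w(H/K) \leq C(s-1). \]
\end{proposition}
\begin{proof}
Factoring out the kernel, we may assume that $H \leq \GL(V)$. The center $Z$ of $H$ consists
of scalars, so it is a $p'$-group and $Z \neq H$. Choose a minimal normal subgroup $N/Z$ of
$H/Z$. By Clifford's theorem, $N$ is completely reducible on $V$.

\smallskip
\noindent\textbf{Step 1: We may assume that $N$ is homogeneous on $V$.}
Otherwise $H$ permutes the $s \geq 2$ homogeneous components of $N$. The kernel $K$ of this
action satisfies $w(H/K) \leq \lambda(s!) \leq s-1$, as required.

\smallskip
The $k$-span $A$ of $N$ in $\mathrm{End}(V)$ is now a full matrix algebra $M_s(k)$. Here
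$s \geq 2$ because $N$ is not scalar, and $Z(N) = Z$ because $A$ has center $k$. We take
\[ K = C_H(N). \]
The $s$ diagonal matrix units of $A$ commute with $K$, so their images decompose $V$ into $s$
nonzero $K$-submodules. It remains to bound $w(H/K)$. We will use the following consequence of
the commutator identities.
\begin{itemize}
\item[$(*)$] If $Z \leq M \leq N$ and $g \in H$ centralizes $M/Z$, then $xZ \mapsto [x,g]$ is
a homomorphism from $M/Z$ to $Z$.
\end{itemize}

\smallskip
\noindent\textbf{Step 2: The bound holds if $N/Z$ is abelian.}
In this case $N/Z$ is an elementary abelian $\ell$-group for some prime $\ell$. Since
$Z(N) = Z$, commutation is a nondegenerate $H$-invariant alternating form on $N/Z$ with values
in the subgroup of order $\ell$ of $Z$. Therefore $\ell \neq p$, $|N/Z| = \ell^{2m}$ for some
$m \geq 1$, and $H/C_H(N/Z)$ embeds in $\Sp_{2m}(\ell)$. By $(*)$, the group $C_H(N/Z)/K$
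embeds in the $p'$-group $\mathrm{Hom}(N/Z, Z)$.

Coset representatives for $Z$ in $N$ are eigenvectors for the conjugation action of $N$ on
$A$, and by nondegeneracy they afford distinct characters. So they are linearly independent,
and $\ell^{2m} \leq \dim A = s^2$. Lemma~\ref{arith} now gives
\[ w(H/K) \leq \lambda(|\Sp_{2m}(\ell)|)
   = \lambda\Big(\prod_{i=1}^m (\ell^{2i}-1)\Big) \leq 4(\ell^m-1) \leq C(s-1). \]

\smallskip
\noindent\textbf{Step 3: The bound holds if $N/Z$ is nonabelian.}
Write $N/Z = N_1/Z \times \dots \times N_t/Z$, where the factors are nonabelian simple and are
permuted transitively by $H$. As $N_i/Z$ is perfect, $(*)$ shows that an element centralizing
$N_i/Z$ centralizes $N_i$. In particular, distinct $N_i$ commute.

The span $A_i$ of $N_i$ is semisimple by Clifford's theorem. Its center commutes with every
$N_j$, so it lies in the center $k$ of $A$. Hence $A_i \cong M_m(k)$, where $m \geq 2$ does not
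depend on $i$. The algebra $A$ is a quotient of the simple algebra
$A_1 \otimes \dots \otimes A_t$, and thus $s = m^t \geq tm$.

Let $K_0$ be the kernel of the action of $H$ on $\{N_1, \dots, N_t\}$, so that
$w(H/K_0) \leq \lambda(t!) \leq t-1$. The group
$G_i = K_0/C_{K_0}(N_i) = K_0/C_{K_0}(N_i/Z)$ is almost simple with socle $N_i/Z$. It acts
faithfully on $A_i$ by conjugation, so it embeds in $\Aut_k(A_i) \cong \PGL_m(k)$, and its
socle is irreducible because $N_i$ spans $A_i$. By Proposition~\ref{almost},
$w(G_i) \leq C(m-1)$.

Finally, put $K_i = C_{K_0}(N_1 \cdots N_i)$ for $1 \leq i \leq t$. Then $K_t = K$, and
$K_{i-1}/K_i$ is isomorphic to a normal subgroup of $G_i$. Therefore
\[ w(H/K) \leq (t-1) + tC(m-1) \leq C(tm-1) \leq C(s-1). \qedhere \]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Extending scalars from the perfect field $\mathbb{F}_q$ to $k$ preserves complete reducibility
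and does not decrease $r$. So it suffices to prove that $w(H) \leq C(n-r)$ for every finite
completely reducible group $H \leq \GL_n(k)$ with $r$ irreducible summands. We use induction
on $n-r$.

If $r = n$, then $H$ is diagonalizable, hence a $p'$-group, and $w(H) = 0$. Otherwise, apply
Proposition~\ref{split} to an irreducible summand of dimension at least $2$, obtaining $K$ and
$s$. By Clifford's theorem $K$ is completely reducible on $k^n$, and it has at least
$r+s-1 > r$ irreducible summands. By induction,
\[ w(H) = w(K) + w(H/K) \leq C(n-r-s+1) + C(s-1) = C(n-r). \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We argue as in~\cite{MSk}. The group $H$ is an irreducible subgroup of $\GL_n(p)$, and
\cite[Proposition~3.2]{MS} bounds the diameters in question by $(p-1)n$. By
Theorem~\ref{main}, this number is at most $Cn(n-1)/c_p(H)$.
\end{proof}

\end{document}
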